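\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title[Rearrangement in Time and Optimal Eigenvalues]{Rearrangement in Time and Optimal Periodic Parabolic Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the principal eigenvalue of a time-periodic heat operator can increase when the potential is replaced by its symmetric decreasing rearrangement in time. This happens on the circle, for every period, for a potential $c(t)V(x)$ with $V$ smooth and symmetric decreasing. This disproves a 2025 conjecture of Bogosel, Mazari-Fouquer and Nadin. We also give a negative answer, on a rectangular torus, to their question of whether optimal potentials of given mass are monotone in time. Finally, a circular rearrangement inequality for heat kernels shows that on the circle, for symmetric decreasing $V$, the conjecture holds up to an error exponentially small in the period.
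\end{abstract}

\maketitle

\section{Introduction}

We consider a population which diffuses on a flat torus $\T$ and grows at a rate $m(t,x)$ that is bounded, measurable and $T$-periodic in time. Its density solves $\partial_t u=\Delta u+mu$, and we call $P_m:u(0,\cdot)\mapsto u(T,\cdot)$ the \textit{period map}. Survival in this periodic environment is decided by the sign of a single number, the \textit{principal eigenvalue}.

\begin{proposition}[\cite{Hes91,Dan00}]
There is a unique real number $\lambda(m)$ for which
\begin{equation*}
\partial_t u-\Delta u-mu=\lambda(m)u
\end{equation*}
has a positive $T$-periodic solution. The spectral radius of $P_m$ on $L^2(\T)$ is $e^{-T\lambda(m)}$.
\end{proposition}

The best environments are those with the smallest eigenvalue. Bogosel, Mazari-Fouquer and Nadin \cite{BMN25} study two versions of this optimization problem. The first prescribes the range and the mean of the potential,
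\begin{equation}\label{ProbMass}
\min\Big\{\lambda(m)\ :\ -\kappa\leq m\leq 1,\quad \frac{1}{T|\T|}\int_0^T\!\!\int_\T m=m_0\Big\}.
\end{equation}
In the second, only the order of the seasons may be chosen.

\begin{definition}
A function on a circle is symmetric decreasing if it is a non-increasing function of the distance to $0$. For $c\in L^\infty(\R/T\Z)$, we denote by $c^\#$ the symmetric decreasing function with the same distribution as $c$. We denote by $m^\#$ the potential obtained by rearranging $t\mapsto m(t,x)$ in this way for each $x$.
\end{definition}

Given a profile $V(x)$ and a symmetric decreasing $\bar c(t)$, the second problem is
\begin{equation}\label{ProbOrder}
\min\big\{\lambda(cV)\ :\ c^\#=\bar c\big\}.
\end{equation}
It is posed in \cite{BMN25} on the closed convex hull of this class, which, as noted there, gives the same minimizers. Rearranging a potential in space is known not to increase the eigenvalue \cite{Nad09}, and neither does slowing down its oscillations in time \cite{LLPZ19}. For rearrangement in time the following is known.

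\begin{theorem}[\cite{BMN25}]
Up to a translation, every minimizer of \eqref{ProbMass} is even in time. If the torus is replaced by $\R^d$, $V$ is a negative definite quadratic form and $c\geq0$, then
\begin{equation}\label{eqConj}
\lambda(c^\#V)\leq\lambda(cV).
\end{equation}
\end{theorem}

The same paper shows that $\bar c$ solves \eqref{ProbOrder} when $\partial_t-\Delta$ is multiplied by a large constant, and that minimizers converge to $\bar c$ in a limit of small diffusivity. Supported also by simulations, its authors conjecture that \eqref{eqConj} holds in general and that optimizers are always symmetric decreasing in time, up to a translation. They ask in particular whether $m=m^\#$ for the minimizers of \eqref{ProbMass}, and whether $\lambda(m^\#)\leq\lambda(m)$ for every $m$.

The function $c^\#$ is the continuous version of the \textit{greedy} circular arrangement, in which numbers are placed in decreasing order alternately to the right and to the left of the largest one. Raposo \cite{Rap26} proved that this arrangement maximizes all cyclic sums of products of consecutive entries, as conjectured in \cite{HHR23}; see also \cite{IZ26}. Inequality \eqref{eqConj} makes the same claim for the spectral radius of a cyclic product of operators. We show that it is false, even for a profile with a single peak in one dimension.

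\begin{theorem}[Greedy is not optimal]\label{ThmOrder}
Let $\T=\R/2\pi\Z$ and let $T>0$ be arbitrary. There are a smooth symmetric decreasing $V$ and a positive step function $c$, taking three values, such that
\begin{equation*}
\lambda(cV)<\lambda(c^\#V).
\end{equation*}
In particular, for $\bar c=c^\#$ no translate of $\bar c$ solves \eqref{ProbOrder}.
\end{theorem}

Profiles depending on one coordinate give counterexamples in every dimension. For problem \eqref{ProbMass}, call $m$ \textit{nested} if, for all $s,t$ outside a null set, one of $m(s,\cdot)$ and $m(t,\cdot)$ is almost everywhere at most the other. Every translate of $m^\#$ is nested.

\begin{theorem}[Optimal habitats are not nested]\label{ThmMass}
Let $\T=(\R/8\Z)\times(\R/\Z)$ and $m_0=-\kappa+\frac{61}{800}(1+\kappa)$. There is a constant $C$ such that for all $\kappa\geq C$ and $T\geq C$ no minimizer of \eqref{ProbMass} is nested. In particular, every minimizer satisfies $\lambda(m)<\lambda(m^\#)$.
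\end{theorem}

The conjecture does become true in the setting of Theorem \ref{ThmOrder} if the spectral radius is replaced by a trace.

\begin{theorem}[Circular rearrangement inequality for heat kernels]\label{ThmTrace}
Let $V$ be continuous and symmetric decreasing on $\R/2\pi\Z$, and let $Z(c)$ be the trace of $P_{cV}$ on even functions. Then $Z(c)\leq Z(c^\#)$ for every bounded $c$. Moreover, if $T\geq1$ and $|cV|\leq M$, then
\begin{equation*}
\lambda(c^\#V)\leq\lambda(cV)+Ce^{-\gamma T},
\end{equation*}
where $C,\gamma>0$ depend only on $M$.
\end{theorem}

Our route to Theorem \ref{ThmOrder} resembles a step in \cite{Rap26}. There the largest entry of an arrangement is deleted, its contribution is recognized as a probability, and this probability is shown to be largest in the greedy position. We delete the largest value of $c$, and its contribution to the eigenvalue is again a probability. This time we find that the probability increases when the entry is moved away from the greedy position.

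Theorem \ref{ThmTrace} is proved by an induction on the largest entries. Each step is a two-point rearrangement in the sense of \cite{BT76}, controlled by a correlation inequality. Theorem \ref{ThmMass} needs a separate tool, a Faber--Krahn inequality on the torus, which forces the large habitats of a nested minimizer to be strips. Competition between discs and strips was observed numerically for static habitats in \cite{RH07}.

\begin{remark}
Some restricted forms of the conjecture are not decided here. The proof of Theorem \ref{ThmMass} uses that one side of the torus is longer than the other, so it does not cover \eqref{ProbMass} on the circle or on the square torus. Theorem \ref{ThmOrder} does not cover \eqref{ProbOrder} when $\bar c$ takes only two values.
\end{remark}

\section{Proof of Theorem \ref{ThmOrder}}

We begin with notation that is also used in the next section. For a measurable subset $E$ of a torus, let $H_E$ be the space of $\varphi\in H^1(\T)$ that vanish almost everywhere outside $E$, and set
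\begin{equation*}
\lambda_1(E):=\inf\Big\{\int|\nabla\varphi|^2\ :\ \varphi\in H_E,\ \int\varphi^2=1\Big\}.
\end{equation*}
When finite, the infimum is attained by some $\varphi\geq0$, which we call a ground state. Let $\Delta_E$ be the Laplacian with form domain $H_E$, and extend its semigroup by zero on $H_E^\perp$. For bounded $W$ and $s>0$, monotone convergence of forms \cite{Sim78} gives the strong limit
\begin{equation}\label{eqWall}
e^{s(\Delta+W-N\one_{E^c})}\longrightarrow e^{s(\Delta_E+W)}\qquad\text{as }N\to\infty.
\end{equation}
By the Feynman--Kac formula the kernels on the left are bounded, nonnegative and decreasing in $N$. Hence the convergence is monotone and holds in Hilbert--Schmidt norm. We also recall that the spectral radius is norm continuous on compact operators.

Now let $\T=\R/2\pi\Z$. Take $0<R<\pi$ and $0<\tau<T/4$, and write $\Omega=(-R,R)$ and $Q_s=e^{s\Delta_\Omega}$. Once its largest entry is deleted, our environment will kill everything outside $\Omega$ during the time interval $(-\tau,\tau)$ and will be neutral for the rest of the period. Its period map is
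\begin{equation*}
P=Q_\tau e^{(T-2\tau)\Delta}Q_\tau.
\end{equation*}
This operator is compact and self-adjoint, and its kernel is positive on $\Omega\times\Omega$ and zero elsewhere. Its spectral radius $\Lambda$ is therefore a simple eigenvalue, with a normalized eigenfunction $f\geq0$. For $|t|<\tau$ put
\begin{equation*}
g=\Lambda^{-1}e^{(T-2\tau)\Delta}Q_\tau f,\qquad u(t,\cdot)=Q_{\tau+t}\,g,\qquad \rho(t,x)=u(t,x)u(-t,x).
\end{equation*}
Since $Q_\tau g=f$, we have $\int\rho(t,x)\,dx=\langle Q_{2\tau}g,g\rangle=1$. Thus $\rho(t,\cdot)$ is a probability density. It describes the position at time $t$ of a particle conditioned to survive forever.

\begin{definition}
For a compact interval $J\subset(-\tau,\tau)$ and $0<r<R$, the $(J,r)$-increment is
\begin{equation*}
D(J,r):=\int_J\int_{-r}^r\rho(t,x)\,dx\,dt.
\end{equation*}
\end{definition}

So $D(J,r)/|J|$ is the probability of finding the particle in $(-r,r)$ at a uniformly chosen time of $J$. We now insert the largest entry on $J$. For $\delta\geq0$ and $N>1$, let $\chi=\one_{(-r,r)}$ and
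\begin{equation*}
V_N=\delta N^{-2}\chi-\one_{\Omega^c},\qquad
c_{N,J}=\begin{cases}N^2&\text{on }J,\\ N&\text{on }(-\tau,\tau)\setminus J,\\ 0&\text{on the rest of }\R/T\Z.\end{cases}
\end{equation*}

\begin{lemma}\label{LemmaIncrement}
As $\delta\to0$ we have
\begin{equation*}
\lim_{N\to\infty}T\lambda(c_{N,J}V_N)=-\log\Lambda-\delta D(J,r)+O(\delta^2).
\end{equation*}
\end{lemma}

\begin{lemma}\label{LemmaDip}
One can choose $R$ and $\tau$ so that $\rho(\tau/2,0)>\rho(0,0)$.
\end{lemma}

We first deduce the theorem from these two lemmas.

\begin{proof}[Proof of Theorem \ref{ThmOrder}]
Take $R$ and $\tau$ from Lemma \ref{LemmaDip}, and let $J_0=[-r,r]$ and $J_1=J_0+\tau/2$. As $\rho$ is continuous, $D(J_1,r)>D(J_0,r)$ for small $r$. Choosing $\delta>0$ small and then $N$ large, Lemma \ref{LemmaIncrement} gives
\begin{equation*}
\lambda(c_{N,J_1}V_N)<\lambda(c_{N,J_0}V_N).
\end{equation*}
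Here $V_N$ is symmetric decreasing and $c_{N,J_0}=c_{N,J_1}^\#$. By the Feynman--Kac formula, bounded almost everywhere convergence of potentials implies Hilbert--Schmidt convergence of their period maps. The strict inequality therefore persists when we add a small positive constant to both step functions and replace $V_N$ by a close enough smooth symmetric decreasing function.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemmaIncrement}]
Write $J=[t_1,t_2]$ and start the period at time $-\tau$. The potential is $\delta\chi-N^2\one_{\Omega^c}$ on $J$, and it is $-N\one_{\Omega^c}+O(1/N)$ on the rest of $(-\tau,\tau)$. By \eqref{eqWall} the period maps converge in norm to
\begin{equation*}
A_\delta=e^{(T-2\tau)\Delta}\,Q_{\tau-t_2}\,e^{(t_2-t_1)(\Delta_\Omega+\delta\chi)}\,Q_{\tau+t_1}.
\end{equation*}
The operator $A_0=e^{(T-2\tau)\Delta}Q_{2\tau}$ has the same nonzero eigenvalues as $P$, with the same algebraic multiplicities. Its right and left eigenvectors for $\Lambda$ are $g$ and $Q_{2\tau}g$, and their inner product is $1$. Since $A_\delta$ is analytic in $\delta$, its spectral radius for small $\delta$ is a simple eigenvalue $\Lambda(\delta)$, also analytic in $\delta$. Duhamel's formula gives
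\begin{align*}
\Lambda'(0)&=\int_J\big\langle Q_{2\tau}g,\ e^{(T-2\tau)\Delta}Q_{\tau-t}\,\chi\,Q_{\tau+t}\,g\big\rangle\,dt\\
&=\Lambda\int_J\big\langle Q_{\tau-t}\,g,\ \chi\,Q_{\tau+t}\,g\big\rangle\,dt=\Lambda D(J,r).
\end{align*}
The limit in the statement is $-\log\Lambda(\delta)$, and the expansion follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemmaDip}]
Let $p_s(x)=\frac1{2\pi}\sum_{k\in\Z}e^{-k^2s}\cos kx$ be the heat kernel. The second derivative of $s\mapsto\log p_s(0)$ is the variance of $k^2$ under weights proportional to $e^{-k^2s}$, so it is positive. For a probability measure $\nu$ on $\Omega$ put $F_\nu(s)=\int p_s\,d\nu$. As $R\to0$, the function $F_\nu$ tends to $s\mapsto p_s(0)$ in $C^2[T/2,T]$, uniformly in $\nu$. We can thus fix $R$ and $\eta>0$ such that, for every $\nu$,
\begin{equation}\label{eqLogConvex}
F_\nu\geq\eta\quad\text{and}\quad(\log F_\nu)''\geq\eta\qquad\text{on }[T/2,T].
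\end{equation}

For each $\tau$ we have $g=\beta e^{(T-2\tau)\Delta}\nu$, where $\beta>0$ and $\nu$ is the probability measure proportional to $Q_\tau f$. In particular $0\leq g\leq\beta p_{T/2}(0)$. A Brownian motion with generator $\Delta$ started at $0$ leaves $\Omega$ before time $2\tau$ with probability at most $2e^{-R^2/(8\tau)}$. Comparing $Q_{\tau+t}$ with $e^{(\tau+t)\Delta}$, we obtain
\begin{equation*}
\beta^{-1}u(t,0)=F_\nu(T-\tau+t)+O\big(e^{-R^2/(8\tau)}\big),\qquad|t|<\tau,
\end{equation*}
with a constant depending only on $T$. By \eqref{eqLogConvex},
\begin{equation*}
F_\nu(T-\tau/2)\,F_\nu(T-3\tau/2)\geq e^{\eta\tau^2/4}F_\nu(T-\tau)^2.
\end{equation*}
Therefore
\begin{equation*}
\beta^{-2}\big(\rho(\tau/2,0)-\rho(0,0)\big)\geq\tfrac14\eta^3\tau^2-O\big(e^{-R^2/(8\tau)}\big),
\end{equation*}
which is positive for small $\tau$.
\end{proof}

\section{Proof of Theorem \ref{ThmMass}}

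In this section $\T=(\R/8\Z)\times(\R/\Z)$, with coordinates $(x,y)$, and $v=0.61$. A \textit{strip} of width $w<8$ is the product of an arc of length $w$ with $\R/\Z$. It has area $w$ and eigenvalue $\lambda_1=\pi^2/w^2$. A disc of area $b<\pi/4$ embeds in $\T$ and has $\lambda_1=\pi j^2/b$, where $j=2.4048\ldots$ is the first zero of the Bessel function of order zero. The number $v$ was chosen so that
\begin{equation}\label{eqWindow}
0.604\ldots=\frac{\pi}{\sqrt{27}}<v<\frac{9\pi}{8j^2}=0.611\ldots
\end{equation}

\begin{lemma}\label{LemmaStrip}
If $\pi/\sqrt{27}<|E|\leq2$, then $\lambda_1(E)\geq\pi^2/|E|^2$. Equality holds only if $E$ is a strip up to a null set.
\end{lemma}

\begin{lemma}\label{LemmaNested}
Suppose that Theorem \ref{ThmMass} fails. Then there are $\mu\geq0$ and $\Phi\in\R$ such that
\begin{equation}\label{eqSupport}
\lambda_1(E)+\mu|E|\geq\Phi\qquad\text{for every measurable }E,
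\end{equation}
and there are measurable functions $0\leq\theta_1\leq\theta_2\leq1$ on $\T$ with $\int\theta_1\leq v\leq\int\theta_2$ such that the sets $E_i=\{\theta_i=1\}$ satisfy
\begin{equation}\label{eqTouch}
\lambda_1(E_i)+\mu\int\theta_i\leq\Phi,\qquad i=1,2.
\end{equation}
\end{lemma}

Again we derive the theorem before proving the lemmas.

\begin{proof}[Proof of Theorem \ref{ThmMass}]
Suppose that the theorem fails and apply Lemma \ref{LemmaNested}. Enlarging $E_1$ to a set of area $v$, we get from Lemma \ref{LemmaStrip} that $\Phi\geq\lambda_1(E_1)\geq\pi^2/v^2>2\pi^2$. On the other hand, \eqref{eqSupport} for a strip of width $1$ gives $\Phi\leq\pi^2+\mu$. Hence $\mu>\pi^2$. Comparing \eqref{eqSupport} with \eqref{eqTouch}, we see that $\theta_i=\one_{E_i}$ and that both $E_i$ attain equality in \eqref{eqSupport}.

Let $w=|E_2|$, so that $v\leq w\leq\Phi/\mu<2$. Since $E_2$ minimizes $\lambda_1$ among sets of its area, it is a strip by Lemma \ref{LemmaStrip}. Its width minimizes $\pi^2/w^2+\mu w$, so
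\begin{equation}\label{eqMu}
\mu=\frac{2\pi^2}{w^3},\qquad\Phi=\frac{3\pi^2}{w^2}.
\end{equation}

Let $\varphi$ be a ground state of $E_1$. Since $E_1$ lies in a strip of width less than $2$, we may stretch $E_1$ and $\varphi$ in the $x$ direction by any factor $s$ close to $1$. By \eqref{eqSupport},
\begin{equation*}
s^{-2}\int\varphi_x^2+\int\varphi_y^2+s\mu|E_1|\geq\Phi,
\end{equation*}
with equality at $s=1$. Differentiating, and using that $\varphi$ vanishes outside the strip, we find
\begin{equation*}
\mu|E_1|=2\int\varphi_x^2\geq\frac{2\pi^2}{w^2}=\mu w.
\end{equation*}
Thus $v\geq|E_1|\geq w\geq v$, and \eqref{eqMu} holds with $w=v$. Finally, apply \eqref{eqSupport} to a disc of area $(\pi j^2/\mu)^{1/2}=0.457\ldots$, which embeds in $\T$. This gives $4\pi j^2\mu\geq\Phi^2$, that is, $8j^2v\geq9\pi$. This contradicts \eqref{eqWindow}.
\end{proof}

Lemma \ref{LemmaStrip} rests on an inequality in one variable. For functions that vanish somewhere it follows from an inequality of Sz.-Nagy \cite{Nag41}, whose short proof we include.

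\begin{lemma}\label{LemmaCircle}
Let $a\in H^1(\R/\Z)$ be nonnegative with $\int a^2=1$, and put $S=\int a^{2/3}$. Then
\begin{equation*}
\int(a')^2+27S^3\geq27.
\end{equation*}
\end{lemma}

\begin{proof}
The embedding of $H^1(\R/\Z)$ in the continuous functions is compact, so the left side attains its infimum $I$. Let $a$ be a minimizer.

Suppose first that $a$ has a zero, say $a(0)=a(1)=0$. Put $U(y)=\int_0^ya^{2/3}-S/2$. Integration by parts and the Cauchy--Schwarz inequality give
\begin{equation*}
1=\int_0^1a^{4/3}U'=-\frac43\int_0^1a'a^{1/3}U\leq\frac43\|a'\|_2\Big(\int_0^1U^2U'\Big)^{1/2}=\frac43\|a'\|_2\Big(\frac{S^3}{12}\Big)^{1/2}.
\end{equation*}
Hence $\|a'\|_2^2S^3\geq27/4$, and $I\geq27$ by the arithmetic-geometric mean inequality.

Suppose now that $a>0$. Then for every $\xi\in H^1(\R/\Z)$,
\begin{equation*}
\int a'\xi'+27S^2\int a^{-1/3}\xi=I\int a\xi,
\end{equation*}
where the Lagrange multiplier is identified by taking $\xi=a$. Take $\xi=a^{1/3}$ and write $z=a^{2/3}$, which has mean $S$. By Wirtinger's inequality and $3\pi^2>27$,
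\begin{equation*}
I\int z^2=\frac34\int(z')^2+27S^2\geq3\pi^2\Big(\int z^2-S^2\Big)+27S^2\geq27\int z^2.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemmaStrip}]
Let $b=|E|$ and assume that $\lambda_1(E)\leq\pi^2/b^2$. It suffices to show that $E$ is a strip. Let $\varphi$ be a ground state. Denote by $h(y)$ the length of the slice of $E$ at height $y$, and put
\begin{equation*}
a(y)=\Big(\int\varphi(x,y)^2dx\Big)^{1/2},\qquad S=\int a^{2/3}\leq1,\qquad\omega=b/S.
\end{equation*}
Then $a\in H^1(\R/\Z)$ and $\int(a')^2\leq\int\varphi_y^2\leq\pi^2/b^2$. Consequently
\begin{equation*}
\max a^2\leq\min a^2+\frac12\int|(a^2)'|\leq1+\frac\pi b.
\end{equation*}
Since $1=\int a^2\leq S\max a^{4/3}$, it follows that
\begin{equation}\label{eqSup}
\omega\max a^{2/3}\leq b\max a^2\leq2+\pi<\frac{16}3.
\end{equation}

We claim that for almost every $y$,
\begin{equation}\label{eqSlice}
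\int\varphi_x(x,y)^2dx+\frac{2\pi^2h(y)}{\omega^3}\geq\frac{3\pi^2a(y)^{2/3}}{\omega^2}.
\end{equation}
If $h(y)=8$ this follows from \eqref{eqSup}, and if $h(y)=0$ then $a(y)=0$. Otherwise $\{\varphi(\cdot,y)\neq0\}$ is a union of open arcs, each of length at most $h(y)$. The integral is then at least $\pi^2a(y)^2/h(y)^2$, and \eqref{eqSlice} follows from the arithmetic-geometric mean inequality.

Integrating \eqref{eqSlice} gives $\int\varphi_x^2\geq\pi^2S^3/b^2$. Together with Lemma \ref{LemmaCircle} this yields
\begin{equation*}
27(1-S^3)\leq\int(a')^2\leq\int\varphi_y^2\leq\frac{\pi^2}{b^2}(1-S^3).
\end{equation*}
As $\pi^2/b^2<27$, we must have $S=1$ and $\varphi_y=0$. So $\varphi$ depends only on $x$, is nonzero on a set of length at most $b$, and satisfies $\int\varphi_x^2\leq\pi^2/b^2$. That set must be a single arc of length $b$, and $E$ is the corresponding strip.
\end{proof}

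\begin{proof}[Proof of Lemma \ref{LemmaNested}]
Put $K=1+\kappa$ and write $m=1-K(1-\theta)$. The constraints in \eqref{ProbMass} say that $0\leq\theta\leq1$ and that $\int_\T\theta(t,\cdot)$ has time average $v$. The quantity to be minimized is $\ell(\theta):=\lambda(m)+1=\lambda(-K(1-\theta))$.

Consider the convex hull of the points $(|E|,\lambda_1(E))\in\R^2$. For $0<b\leq8$, let $G(b)$ be the infimum of the ordinates of its points with abscissa $b$. The function $G$ is finite, convex and nonnegative, and $G(8)=0$. It therefore has a supporting line at $v$ of slope $-\mu\leq0$, and \eqref{eqSupport} holds with $\Phi=G(v)+\mu v$.

We first show that, uniformly in $K$,
\begin{equation}\label{eqUpper}
\min\ell\leq G(v)+o(1)\qquad\text{as }T\to\infty.
\end{equation}
The lowest point of a triangle on a vertical line lies on one of its sides. So for $\varepsilon>0$ there are sets $A,B$ of finite eigenvalue and $\alpha\in(0,1)$ with
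\begin{equation*}
\alpha|A|+(1-\alpha)|B|=v,\qquad\alpha\lambda_1(A)+(1-\alpha)\lambda_1(B)\leq G(v)+\varepsilon.
\end{equation*}
After translating $B$, we may assume that their ground states satisfy $\langle\varphi_A,\varphi_B\rangle>0$. Let $\theta=\one_A$ for a time $\alpha T$ and $\theta=\one_B$ for the rest of the period. By the monotonicity in \eqref{eqWall}, $e^{-T\ell(\theta)}$ is at least the spectral radius of the self-adjoint operator
\begin{equation*}
e^{\alpha T\Delta_A/2}\,e^{(1-\alpha)T\Delta_B}\,e^{\alpha T\Delta_A/2}.
\end{equation*}
Testing on $\varphi_A$ shows that this radius is at least $e^{-T(G(v)+\varepsilon)}\langle\varphi_A,\varphi_B\rangle^2$. This proves \eqref{eqUpper}.

For a lower bound, given $\vartheta:\T\to[0,1]$, let $\ell_K(\vartheta)$ be the lowest eigenvalue of $-\Delta+K(1-\vartheta)$. Solutions of $\partial_tu=\Delta u-K(1-\theta)u$ satisfy $\frac d{dt}\|u\|_2^2\leq-2\ell_K(\theta(t,\cdot))\|u\|_2^2$. This gives the standard bound (compare \cite{LLPZ19})
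\begin{equation}\label{eqLower}
\ell(\theta)\geq\frac1T\int_0^T\ell_K(\theta(t,\cdot))\,dt.
\end{equation}
Moreover, if $K_n\to\infty$ and $\vartheta_n\to\vartheta$ in the weak-$*$ topology, then
\begin{equation}\label{eqLiminf}
\liminf_{n\to\infty}\ell_{K_n}(\vartheta_n)\geq\lambda_1(\{\vartheta=1\}).
\end{equation}
Indeed, if the left side is finite, pass to a subsequence realizing it along which the normalized eigenfunctions $\varphi_n$ converge to some $\varphi$, weakly in $H^1$ and strongly in $L^2$. From $\int(1-\vartheta_n)\varphi_n^2=O(1/K_n)$ we get $\int(1-\vartheta)\varphi^2=0$, so $\varphi\in H_{\{\vartheta=1\}}$. Lower semicontinuity of the Dirichlet energy gives \eqref{eqLiminf}.

Since the theorem is assumed to fail, there are nested minimizers $\theta^n$ with parameters $K_n,T_n\to\infty$. Define
\begin{equation*}
e_n(\vartheta)=\ell_{K_n}(\vartheta)+\mu\int\vartheta-\Phi.
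\end{equation*}
By \eqref{eqSupport}, \eqref{eqLiminf} and weak-$*$ compactness, there are positive $\varepsilon_n\to0$ with $e_n(\vartheta)\geq-\varepsilon_n$ for all $\vartheta$. By \eqref{eqUpper} and \eqref{eqLower}, we may also assume that $e_n(\theta^n(t,\cdot))$ has time average at most $\varepsilon_n$. Markov's inequality then gives $e_n(\theta^n(t,\cdot))\leq\sqrt{\varepsilon_n}$ outside a fraction at most $2\sqrt{\varepsilon_n}$ of the period.

The mass $\int\theta^n(t,\cdot)$ lies in $[0,8]$, so its average over the remaining times is $v+o(1)$. Among these times choose one with mass at most $v+o(1)$ and one with mass at least $v-o(1)$. The two slices are comparable because $\theta^n$ is nested. Along a subsequence they have comparable weak-$*$ limits $\theta_1$ and $\theta_2$ with $\int\theta_1\leq v\leq\int\theta_2$, and this forces $\theta_1\leq\theta_2$. Finally, \eqref{eqTouch} follows from \eqref{eqLiminf}.
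\end{proof}

\section{Proof of Theorem \ref{ThmTrace}}

On even functions the heat semigroup is given by the Neumann heat kernel $q_s(x,y)$ of $[0,\pi]$. This kernel is positive and symmetric, and by \cite{KM59} it satisfies
\begin{equation}\label{eqTP}
q_s(x,y)q_s(x',y')\geq q_s(x,y')q_s(x',y)\qquad\text{for }x\leq x',\ y\leq y'.
\end{equation}
Let $\mathbb W$ be the finite measure on continuous loops $X:\R/T\Z\to[0,\pi]$ whose finite dimensional densities are the cyclic products of these kernels. By the Feynman--Kac formula,
\begin{equation*}
Z(c)=\int\exp\Big(\int_0^Tc(t)V(X_t)\,dt\Big)d\mathbb W.
\end{equation*}
For $\vec c=(c_i)_{i\in\Z/n\Z}$ we define the discrete version
\begin{equation*}
Z_n(\vec c\,):=\int\exp\Big(\frac Tn\sum_ic_iV(X_{iT/n})\Big)d\mathbb W.
\end{equation*}

List the positions as $i_1,i_2,i_3,i_4,\ldots=0,1,-1,2,\ldots$, that is, by increasing distance from the point $1/4$ of $\R/n\Z$. The greedy arrangement $\vec c_g$ has the $k$-th largest entry at $i_k$. To \textit{fold} $\vec c$ along a reflection $\iota$ of $\Z/n\Z$ is to reorder each pair $c_i,c_{\iota(i)}$ so that the larger entry is at the position nearer to $1/4$.

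\begin{lemma}\label{LemmaFold}
Folding does not decrease $Z_n$. Consequently $Z_n(\vec c\,)\leq Z_n(\vec c_g)$.
\end{lemma}

\begin{proof}
The two fixed points of $\iota$ in $\R/n\Z$ cut this circle into two open arcs. Let $H$ be the set of positions in the arc containing $1/4$. These are the positions nearer to $1/4$ than their mirror images. Condition on the values of $X$ at the two times corresponding to the fixed points. Then $(X_{iT/n})_{i\in H}$ and $(X_{\iota(i)T/n})_{i\in H}$ are independent, and they have the same law because $q_s$ is symmetric. For $\vec b\in\R^H$, let $L(\vec b)$ be the conditional expectation of $\exp\big(\frac Tn\sum_{i\in H}b_iV(X_{iT/n})\big)$.

By \eqref{eqTP} the conditional density is log-supermodular, and it remains so after multiplication by this exponential. Under a log-supermodular density, two coordinatewise non-increasing functions have nonnegative covariance; this is the FKG inequality in the form of \cite{KR80}. The mixed second derivatives of $\log L$ are such covariances, since $V$ is non-increasing on $[0,\pi]$. Hence
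\begin{equation*}
L(\vec b)\,L(\vec b')\leq L(\vec b\vee\vec b')\,L(\vec b\wedge\vec b'),
\end{equation*}
where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. Taking $b_i=c_i$ and $b'_i=c_{\iota(i)}$ and integrating over the conditioned values proves the first claim.

For the second, suppose that the $k-1$ largest entries are at $i_1,\dots,i_{k-1}$ in decreasing order. Fold along the reflection that exchanges $i_k$ with the position of the largest remaining entry. This brings that entry to $i_k$. Every pair involving one of $i_1,\dots,i_{k-1}$ is already ordered, so the entries there do not move. The claim follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTrace}]
Identify $\vec c$ with the step function equal to $c_i$ on the interval of length $T/n$ centered at $iT/n$. If such functions are uniformly bounded and converge in $L^1$, then $Z_n$ converges to the value of $Z$ at their limit, by continuity of $t\mapsto V(X_t)$ and dominated convergence. Let $\vec c^{\,n}$ consist of the averages of $c$ over these intervals, so that $\vec c^{\,n}\to c$ in $L^1$. The superlevel sets of $\vec c^{\,n}_g$ are arcs centered within $T/n$ of $0$, so $\vec c^{\,n}_g$ is within $O(1/n)$ of $(\vec c^{\,n})^\#$ in $L^1$. Rearrangement is a contraction of $L^1$, hence $\vec c^{\,n}_g\to c^\#$. Lemma \ref{LemmaFold} now gives $Z(c)\leq Z(c^\#)$.

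Let $T\geq1$ and let $k(x,y)$ be the kernel of $P_{cV}$ on $[0,\pi]$. It is a composition of $\lfloor T\rfloor$ kernels, each for a time interval of length between $1$ and $2$. Each of these is bounded above and below by positive constants depending only on $M$. By Birkhoff's theorem \cite{Bir57}, each contracts Hilbert's projective metric by a factor less than $1$ that depends only on $M$. Thus for some $\varepsilon\leq C'e^{-\gamma T}$, with $C'$ and $\gamma>0$ depending only on $M$, and all $x,y,z$,
\begin{equation*}
e^{-\varepsilon}k(z,x)k(x,y)\leq k(x,x)k(z,y)\leq e^{\varepsilon}k(z,x)k(x,y).
\end{equation*}
Multiply by the positive eigenfunction of $P_{cV}$ evaluated at $y$ (it is even, by uniqueness) and integrate in $x$ and $y$. This gives $|\log Z(c)+T\lambda(cV)|\leq\varepsilon$. The same bound holds for $c^\#$, and therefore
\begin{equation*}
\lambda(c^\#V)\leq\lambda(cV)+2C'e^{-\gamma T}.\qedhere
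\end{equation*}
\end{proof}

\begin{thebibliography}{LLPZ19}

\bibitem[BT76]{BT76} A. Baernstein II and B. A. Taylor, \emph{Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space}, Duke Math. J. \textbf{43} (1976), 245--268.

\bibitem[Bir57]{Bir57} G. Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. \textbf{85} (1957), 219--227.

\bibitem[BMN25]{BMN25} B. Bogosel, I. Mazari-Fouquer and G. Nadin, \emph{Optimisation of space-time periodic eigenvalues}, arXiv:2501.02900.

\bibitem[Dan00]{Dan00} D. Daners, \emph{Existence and perturbation of principal eigenvalues for a periodic-parabolic problem}, Electron. J. Differ. Equ. Conf. \textbf{5} (2000), 51--67.

\bibitem[Hes91]{Hes91} P. Hess, \emph{Periodic-parabolic boundary value problems and positivity}, Pitman Res. Notes Math. Ser. 247, Longman, 1991.

\bibitem[HHR23]{HHR23} M. Holmes, A. E. Holroyd and A. Ram\'irez, \emph{Cyclic products and optimal traps in cyclic birth and death chains}, Electron. J. Combin. \textbf{30} (2023); arXiv:2203.02443.

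\bibitem[IZ26]{IZ26} P. Ivanisvili and S. Zhang, \emph{A proof of the Holmes--Holroyd--Ram\'irez cyclic-product conjecture}, arXiv:2609.27843.

\bibitem[KM59]{KM59} S. Karlin and J. McGregor, \emph{Coincidence probabilities}, Pacific J. Math. \textbf{9} (1959), 1141--1164.

\bibitem[KR80]{KR80} S. Karlin and Y. Rinott, \emph{Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions}, J. Multivariate Anal. \textbf{10} (1980), 467--498.

\bibitem[LLPZ19]{LLPZ19} S. Liu, Y. Lou, R. Peng and M. Zhou, \emph{Monotonicity of the principal eigenvalue for a linear time-periodic parabolic operator}, Proc. Amer. Math. Soc. \textbf{147} (2019), 5291--5302.

\bibitem[Nad09]{Nad09} G. Nadin, \emph{The principal eigenvalue of a space-time periodic parabolic operator}, Ann. Mat. Pura Appl. \textbf{188} (2009), 269--295.

\bibitem[Nag41]{Nag41} B. Sz.-Nagy, \emph{\"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung}, Acta Sci. Math. (Szeged) \textbf{10} (1941), 64--74.

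\bibitem[Rap26]{Rap26} G. Raposo, \emph{Circular rearrangement inequality and optimal cyclic birth and death chains}, arXiv:2609.11774.

\bibitem[RH07]{RH07} L. Roques and F. Hamel, \emph{Mathematical analysis of the optimal habitat configurations for species persistence}, Math. Biosci. \textbf{210} (2007), 34--59.

\bibitem[Sim78]{Sim78} B. Simon, \emph{A canonical decomposition for quadratic forms with applications to monotone convergence theorems}, J. Funct. Anal. \textbf{28} (1978), 377--385.

\end{thebibliography}

\end{document}
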